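\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\sgn}{sgn}

\title[On irreducible families related to extended Dynkin graphs]
{On irreducible families of operators related to extended Dynkin graphs:
an elementary proof of finite-dimensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider self-adjoint operators with finite spectra which add up to a
multiple of the identity. By a theorem of Ostrovskyi, an irreducible family
of this kind is finite-dimensional whenever its graph is $\tilde D_4$,
$\tilde E_6$, $\tilde E_7$ or $\tilde E_8$. We give a short self-contained
proof. A descent on the distances between eigenvalues leaves only families
with zero sum and centered spectra. For these, a count of linear conditions
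on a plane curve replaces the structure theory of the corresponding algebras.
\end{abstract}
\maketitle

\section*{Introduction}
Let $H$ be a complex Hilbert space. By a \emph{family} we mean a tuple
$A=(A_1,\dots,A_n)$ of bounded self-adjoint operators in $H$ which have
finite spectra and satisfy
\[
A_1+\dots+A_n=\lambda I,\qquad \lambda\in\mathbb R.
\]
It is \emph{irreducible} if $0$ and $H$ are its only closed invariant
subspaces.

Suppose that each $\sigma(A_l)$ is required to lie in a given set of $k_l+1$
real numbers. The families with this property are the $*$-representations of
an algebra $\mathcal A_{\Gamma,\chi,\lambda}$, where $\Gamma$ is the
star-shaped graph whose branches have $k_1,\dots,k_n$ vertices apart from the
root, and the character $\chi$ lists the admissible eigenvalues (see
\cite{VMS,Ost}). For $\tilde D_4$, $\tilde E_6$, $\tilde E_7$, $\tilde E_8$
the tuple $(k_1+1,\dots,k_n+1)$ is, respectively,
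\begin{equation}\label{types}
(2,2,2,2),\qquad (3,3,3),\qquad (2,4,4),\qquad (2,3,6).
\end{equation}

If $\Gamma$ is one of these four graphs, then for all $\chi$ and $\lambda$
every irreducible $*$-representation has finite dimension. This is the main
theorem of Ostrovskyi \cite[Theorem~3]{Ost}; see also \cite{OS}. If $\Gamma$
properly contains one of them, the statement fails for suitable parameters
\cite{Ost2}.

The proof in \cite{Ost} compares $\lambda$ with the value $\omega(\chi)$ of
an invariant functional. For $\lambda\ne\omega(\chi)$ it uses the Coxeter
functors of Kruglyak \cite{Kru}, formulas for the 2nd, 6th, 12th and 30th
powers of their composition, and the finite-dimensionality of the algebras
of ordinary Dynkin graphs. For $\lambda=\omega(\chi)$ it quotes the theorem
that the algebra is finite over its center and so satisfies a polynomial
identity \cite{VMS}. This is the deepest ingredient; a treatment through
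deformed preprojective algebras and the McKay correspondence is given in
\cite{CBH,Mel}.

None of these results is assumed below. Besides elementary algebra and
spectral theory, we use only Schur's lemma and von Neumann's bicommutant
theorem. In Section~1 one identity, valid for all graphs at once, reduces the
problem to families with zero sum and centered spectra. In Section~2 we show
that for a triple of this kind the pencil spanned by $A_1$ and $A_2$ satisfies
a scalar equation. As a consequence, the algebra generated by the triple is
spanned by the powers of one word, multiplied on each side by finitely many
words. In Section~3 we deduce the theorem, for Dynkin and extended Dynkin
graphs together.

Several of the tools come from earlier work. The construction in
Theorem~\ref{th:step} is the Coxeter functor of \cite{Kru} (see also
\cite{KR}), and the idea of iterating it, as well as the functional $h$, is
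taken from \cite{Ost}. The curves in Section~2 are modeled on the spectral
curves of Fuchsian systems of types $\tilde E_6$, $\tilde E_7$, $\tilde E_8$
(for these systems see \cite{Boa}). Pencils satisfying a scalar equation are
the subject of the theory of generalized Clifford algebras, and our case
$\tilde E_6$ is close to the Clifford algebra of a binary cubic
\cite{Hee,Hai}. The elimination of words is the elementary half of the
Gr\"obner basis method \cite{Ber}. Finally, in Section~3 we prove directly an
easy special case of the theorem that finitely generated algebras of linear
growth satisfy a polynomial identity \cite{SSW,PSW}. The simplification lies
in the descent formula \eqref{descent} and, mainly, in Theorem~\ref{th:pencil}.

\section{Two functionals on families of operators}
For a family $A$, let $r_l$ be the number of points of $\sigma(A_l)$. We
stress that these are the actual spectra, counted without multiplicities. Put
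\begin{gather*}
\kappa(A)=\sum_{l=1}^n\Bigl(1-\frac1{r_l}\Bigr),\\
h(A)=\sum_{l=1}^n\frac1{r_l}\sum_{\alpha\in\sigma(A_l)}\alpha\;-\;\lambda,
\qquad
g(A)=\sum_{l=1}^n\frac1{r_l}
\sum_{\substack{\alpha,\beta\in\sigma(A_l)\\ \alpha<\beta}}(\beta-\alpha).
\end{gather*}
Since $r_l\le k_l+1$, we have $\kappa(A)\le2$ for the graphs \eqref{types}
and for their star-shaped subgraphs. The functional $g$ is non-negative.
Adding real scalars to the $A_l$ changes neither $g$ nor $h$, and
$h(-A)=-h(A)$.

\begin{theorem}\label{th:step}
Let $A$ be an infinite-dimensional irreducible family with
$\min\sigma(A_l)=0$ for all $l$. Then $\sigma(A_l)\subset[0,\lambda)$, and
there is an infinite-dimensional irreducible family $A'$ such that
\begin{equation}\label{step}
\sum_{l=1}^nA_l'=(n-1)\lambda I,\qquad
\sigma(A_l')\subset\bigl(\sigma(A_l)\setminus\{0\}\bigr)\cup\{\lambda\}.
\end{equation}
\end{theorem}

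\begin{proof}
We have $0\le A_l\le\lambda I$. If $A_l\xi=\lambda\xi$, then by positivity
the other operators annihilate $\xi$, so $\mathbb C\xi$ is invariant and
$\xi=0$. Thus $\sigma(A_l)\subset[0,\lambda)$; in particular, $\lambda>0$.

Let $K$ be the external orthogonal sum of the closed subspaces $A_lH$, and
let $E_l$ be the projection onto the $l$-th summand. The map
\[
J\colon H\to K,\qquad
J\xi=\lambda^{-1/2}\bigl(A_1^{1/2}\xi,\dots,A_n^{1/2}\xi\bigr),
\]
is an isometry. Put $P=JJ^*$ and $Q=I-P$. Since $A_l=\lambda J^*E_lJ$, the
operators $PE_lP$ act irreducibly in $PK$. On the summand $E_lK=A_lH$ the
operators $E_lPE_l$ and $E_lQE_l$ act as $A_l/\lambda$ and $I-A_l/\lambda$.
Hence both $P$ and $Q$ are injective on each $E_lK$. One of the summands has
infinite dimension, and therefore so has $QK$.

Define $A_l'=\lambda(I-QE_lQ)$ in $QK$. These operators add up to
$(n-1)\lambda I$. The non-zero spectrum of $QE_lQ$ is that of $E_lQE_l$, and
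so consists of the numbers $1-\alpha/\lambda$,
$\alpha\in\sigma(A_l)\setminus\{0\}$. This gives \eqref{step}.

Suppose that $QK=M_1\oplus M_2$, where $M_1$, $M_2$ are non-zero, orthogonal
and invariant under all $QE_lQ$. Put $N_i=\sum_lE_lM_i$. Then $N_1\perp N_2$,
because
\[
\langle E_l\xi_1,E_k\xi_2\rangle
=\delta_{lk}\langle QE_lQ\xi_1,\xi_2\rangle=0,\qquad \xi_i\in M_i.
\]
Also $E_lN_i\subset N_i$ and $QN_i\subset M_i\subset N_i$, whence
$PN_i\subset N_i$. So $PN_1$ and $PN_2$ are orthogonal subspaces of $PK$
invariant under all $PE_lP$. Both are non-zero, as $P$ is injective on each
$E_lM_i$. This contradicts the irreducibility of $A$.
\end{proof}

\begin{definition}
A family is called \emph{balanced} if $(r_1,\dots,r_n)$ is one of the tuples
\eqref{types}, $A_1+\dots+A_n=0$, and $\sum_{\alpha\in\sigma(A_l)}\alpha=0$
for every $l$.
\end{definition}

\begin{theorem}\label{th:balanced}
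If some irreducible family with $\kappa\le2$ is infinite-dimensional, then so
is some balanced irreducible family.
\end{theorem}

\begin{proof}
Among the infinite-dimensional irreducible families with $\kappa\le2$, choose
$A$ with the least $r_1+\dots+r_n$. Then all $r_l\ge2$, since a scalar
operator could be omitted. After a change of sign and a shift by scalars, we
may assume that $h(A)\ge0$ and $\min\sigma(A_l)=0$.

Let $A'$ be given by Theorem~\ref{th:step}. Then $\kappa(A')\le\kappa(A)$, so
by minimality the inclusions in \eqref{step} are equalities. Thus each
spectrum loses its least point $0$ and acquires a new greatest point
$\lambda$. Writing $\kappa=\kappa(A)$, we get
\[
h(A')=h(A)+\sum_l\frac\lambda{r_l}-(n-2)\lambda
=h(A)+(2-\kappa)\lambda\ge h(A)
\]
and
\begin{equation}\label{descent}
\begin{split}
g(A)-g(A')&=\sum_l\frac1{r_l}\sum_{\alpha\in\sigma(A_l)\setminus\{0\}}
\bigl(\alpha-(\lambda-\alpha)\bigr)\\
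&=2\bigl(h(A)+\lambda\bigr)-\kappa\lambda=h(A)+h(A').
\end{split}
\end{equation}
The family $A'$ has the same numbers $r_l$, so we can shift it by scalars and
repeat the step indefinitely. Since $h$ never decreases, every step lowers $g$
by at least $h(A)+h(A')=2h(A)+(2-\kappa)\lambda$. As $g\ge0$, this forces
$h(A)=0$ and $\kappa=2$.

For integers $r_l\ge2$, the equality $\kappa=2$ means that either $n=4$ and
all $r_l=2$, or $n=3$ and $\sum_l1/r_l=1$. Up to order, these are the tuples
\eqref{types}. Now subtract from each $A_l$ the mean of the points of its
spectrum. The sum of the resulting operators is $-h(A)I=0$.
\end{proof}

\section{Equation satisfied by a pencil of operators}
Let $(A_1,A_2,A_3)$ be a balanced irreducible family. Put $m=r_3$ and
$d_l=m/r_l$. By \eqref{types}, the $d_l$ are integers and
\[
d_1+d_2+d_3=m.
\]
We consider words in two letters $a$, $b$ and evaluate them at $a=A_1$,
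$b=A_2$; the empty word $e$ has the value $I$. Let $\mathcal B_k$ be the span
of the values of the words of length at most $k$. Then
$\mathcal B=\bigcup_k\mathcal B_k$ is the unital $*$-algebra generated by the
family.

\begin{theorem}\label{th:pencil}
Let $S_i$ be the sum of all words of length $m$ in which $a$ occurs exactly
$i$ times. Then $S_i\in\mathcal B_{m-1}$ for $i=0,\dots,m$.
\end{theorem}

\begin{proof}
At the points $t_1=1$, $t_2=-1$, $t_3=0$ the pencil
\[
X(t)=(1+t)A_1+(1-t)A_2
\]
takes the values $2A_1$, $2A_2$, $-A_3$. The minimal polynomial $f_l(\mu)$ of
$X(t_l)$ has degree $r_l$, and its roots add up to zero. Hence $f_l^{d_l}$ has
degree $m$ and no term in $\mu^{m-1}$.

Consider the polynomials $F(t,\mu)$ of total degree at most $m$ in which the
monomials $\mu^{m-1}$, $t\mu^{m-1}$ and $t^m$ do not occur. They form a space
of dimension
\[
\frac{(m+1)(m+2)}2-3=\frac{m(m+3)}2-2.
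\]
For $l=1,2,3$ expand $F=\sum_i(t-t_l)^iF_{l,i}(\mu)$ and require that
\begin{equation}\label{div}
f_l^{\,d_l-i}\ \text{ divides }\ F_{l,i},\qquad 0\le i<d_l.
\end{equation}
For given $l$ and $i$, the vanishing of the remainder amounts to
$r_l(d_l-i)$ homogeneous linear equations. For $i=0$ one of them can be
dropped: neither $F_{l,0}$ nor $f_l^{d_l}$ has a term in $\mu^{m-1}$, so the
remainder has none. The number of equations left is
\[
\sum_{l=1}^3\Bigl(\frac{r_ld_l(d_l+1)}2-1\Bigr)=\frac{m(m+3)}2-3.
\]
Therefore \eqref{div} has a solution $F\ne0$.

The operator polynomial $F(t,X(t))$ has degree at most $m$ in $t$. By
\eqref{div} and the equality $f_l(X(t_l))=0$, it vanishes at $t_l$ to order at
least $d_l$. Since $d_1+d_2+d_3=m$, it follows that
\[
F(t,X(t))=q(t)\,C,\qquad q(t)=\prod_{l=1}^3(t-t_l)^{d_l},
\]
where the operator $C$ does not depend on $t$. This formula shows that $C$
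commutes with $X(t)$ whenever $q(t)\ne0$, and hence with $A_1$ and $A_2$. By
Schur's lemma, $C=cI$.

The polynomial $G(t,\mu)=F(t,\mu)-cq(t)$ is non-zero, because $F\ne0$ and
$t^m$ occurs in $q$ but not in $F$. So for all but finitely many $t$ the
operator $X(t)$ is annihilated by the non-zero polynomial $G(t,\cdot)$ of
degree at most $m$. For such $t$,
\[
\sum_{i=0}^m(1+t)^i(1-t)^{m-i}S_i=X(t)^m\in\mathcal B_{m-1}.
\]
It remains to take $m+1$ such values $t\ne1$ and invert a Vandermonde matrix.
\end{proof}

\begin{corollary}\label{cor:words}
There are finite sets of words $U$, $V$ and a word $w$ of length $m-1$ such
that every $\mathcal B_k$ is spanned by the words $uw^jv$ of length at most
$k$, where $u\in U$, $v\in V$, $j\ge0$.
\end{corollary}

\begin{proof}
Order the words by length, and words of equal length lexicographically with
$a<b$. Call a word \emph{redundant} if its value is a linear combination of
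the values of smaller words. A word with a redundant subword is itself
redundant, and $\mathcal B_k$ is spanned by the non-redundant words of length
at most $k$.

The words $a^{r_1}$ and $b^{r_2}$ are combinations of shorter ones, so the
terms of $S_i$ containing them lie in $\mathcal B_{m-1}$. By
Theorem~\ref{th:pencil}, the greatest of the other terms of $S_i$ is
redundant. Taking $i=1,2$ for $\tilde E_6$ and $\tilde E_7$, and $i=2,3$ for
$\tilde E_8$, we obtain the following redundant words:

--- for $\tilde E_6$: \ $a^3$, $b^3$, $b^2a$, $ba^2$;

--- for $\tilde E_7$: \ $a^2$, $b^4$, $b^3a$, $(ba)^2$;

--- for $\tilde E_8$: \ $a^2$, $b^3$, $(b^2a)^2$, $(ba)^3$.

Remove from a non-redundant word its initial power of $a$ and its final power
of $b$. In all three cases what remains is a product of blocks $ba$ and
$b^2a$; note that each block ends in $ba$. For $\tilde E_6$ the block $b^2a$
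is excluded. For $\tilde E_7$ the block $ba$ can stand only in the first
place. For $\tilde E_8$ the two kinds of blocks alternate, except that the
first two blocks may both be $ba$. Hence the non-redundant words lie,
respectively, in the sets
\begin{gather*}
\{e,a,a^2\}\,(ba)^j\,\{e,b,b^2\},\\
\{e,a\}\{e,ba\}\,(b^2a)^j\,\{e,b,b^2,b^3\},\\
\{e,a\}\{e,ba,baba\}\,(b^2aba)^j\,\{e,b^2a\}\{e,b,b^2\},
\end{gather*}
where $j\ge0$. These sets have the required form.
\end{proof}

\section{Dimension of irreducible representations}
We can now prove Ostrovskyi's theorem.

\begin{theorem}
Every irreducible family with $\kappa\le2$ acts in a space of finite
dimension. In particular, this holds for every irreducible
$*$-representation of $\mathcal A_{\Gamma,\chi,\lambda}$, where $\Gamma$ is
$\tilde D_4$, $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$, and $\chi$,
$\lambda$ are arbitrary.
\end{theorem}

\begin{proof}
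Assume the contrary. By Theorem~\ref{th:balanced}, there is a balanced
irreducible family in a space $H$ of infinite dimension. It has either four
or three members.

1. Let $n=4$. Each spectrum has the form $\{\pm\alpha\}$, so each $A_l^2$ is
scalar. Hence $A_kA_l+A_lA_k$ commutes with $A_k$ and $A_l$. Since
$(A_1+A_2)^2=(A_3+A_4)^2$, the operators $A_1A_2+A_2A_1$ and $A_3A_4+A_4A_3$
differ by a scalar. So they commute with the whole family and are scalar
themselves. By symmetry, all $A_kA_l+A_lA_k$ are scalar. The unital algebra
generated by the family is therefore spanned by the eight products
$A_1^iA_2^jA_3^k$, $i,j,k\in\{0,1\}$. Applying it to a non-zero vector, we get
a non-zero invariant subspace of finite dimension, a contradiction.

2. Let $n=3$, and take $U$, $V$, $w$ from Corollary~\ref{cor:words}. Regard
$\mathcal B$ as a $\mathbb C[z]$-module in which $z$ acts as left
multiplication by $w$. If $y_1,\dots,y_N\in\mathcal B_s$ are independent over
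$\mathbb C[z]$, then the elements $w^jy_i$, $0\le j<k$, are linearly
independent over $\mathbb C$, so that
\[
Nk\le\dim\mathcal B_{s+mk}\le|U|\,|V|\,(s+mk+1)\qquad\text{for all }k.
\]
Thus $N\le m|U||V|$, and the vector space
$M=\mathbb C(z)\otimes_{\mathbb C[z]}\mathcal B$ has finite dimension over
the field $\mathbb C(z)$.

Right multiplication by $x\in\mathcal B$ induces a $\mathbb C(z)$-linear
operator $R_x$ in $M$. We claim that the anti-homomorphism $x\mapsto R_x$ is
injective. Let $R_x=0$. For each $v\in V$ we have $1\otimes vx=0$, that is,
$f(w)vx=0$ for some non-zero polynomial $f$. Hence
\[
\mathcal Bx=\sum_{u\in U,\ v\in V}u\,\mathbb C[w]\,vx
\]
has finite dimension over $\mathbb C$. For any $\xi\in H$, the invariant
subspace $\mathcal Bx\xi$ is then finite-dimensional, and so it is zero.
Therefore $x=0$.

Take an integer $p>(\dim M)^2$. Every alternating $\mathbb C(z)$-multilinear
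function of $p$ operators in $M$ is zero, so the claim gives
\begin{equation}\label{standard}
\sum_{\pi}\sgn(\pi)\,x_{\pi(1)}x_{\pi(2)}\cdots x_{\pi(p)}=0,
\qquad x_1,\dots,x_p\in\mathcal B,
\end{equation}
where $\pi$ runs over the permutations of $1,\dots,p$. By the bicommutant
theorem, $\mathcal B$ is dense in $B(H)$ in the weak operator topology. The
left-hand side of \eqref{standard} is weakly continuous in each argument, so
the identity extends to $B(H)$, one argument at a time. Now choose orthonormal
vectors $\xi_0,\dots,\xi_p\in H$ and put
$x_i=\langle\,\cdot\,,\xi_i\rangle\xi_{i-1}$. Exactly one term of
\eqref{standard}, namely $x_1x_2\cdots x_p$, is non-zero. This contradiction
proves the theorem.
\end{proof}

\end{document}
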